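\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\para}[1]{\medskip\noindent\textit{\textbf{#1}}}

\begin{document}

\title{Mobile Byzantine agreement with optimal resilience and connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Byzantine agreement among $n$ nodes against an adversary who controls $t$ nodes in each round, rewrites their memory, and may move between any two rounds. In the model of Garay (1994), a node knows when the adversary has just left it. The best known protocol for this model needs $n>4t$ and a complete network, and the tightness of this bound has been an open problem. We show that $n>3t$ suffices, as it does for static faults, with a deterministic protocol of polynomial complexity. We then characterize the networks on which agreement is possible: they are those with vertex connectivity at least $2t+1$ and minimum degree at least $3t$. We also obtain exact conditions on the network in two models where nodes are unaware of their past faults.
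\end{abstract}

\maketitle

\section{Introduction}

In a replicated system that runs for years, an intruder may reach almost every server at one time or another. Operators detect the intrusions and restart the affected machines, so that few servers are compromised at once. A restarted server runs the right program, but it has lost its data, and the intruder has meanwhile moved elsewhere. Does such a system need more servers than one in which the intruder stays put? This paper shows that it does not, provided that a server knows when it has been restarted.

We work in the model of Garay (1994). There are $n$ nodes, which communicate in synchronous rounds and must reach and maintain agreement on a value. In each round, the adversary controls at most $t$ of them. A node he has just left is \emph{cured}: it knows that its memory is unreliable, and it can keep silent for a round. Against a static adversary on a complete network, agreement is possible if, and only if, $n>3t$ (Pease, Shostak and Lamport, 1980). Against the mobile adversary, Garay gave a protocol for $n>6t$, and Banu et al.\ (2012) gave one for $n>4t$. Bonnet et al.\ (2016) point out that the tightness of the latter bound is unknown.

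We prove that the threshold is $n>3t$. More generally, agreement is possible on a network if, and only if, its vertex connectivity is at least $2t+1$ and its minimum degree is at least $3t$.

To see why $4t$ looks like a barrier, take $n=4$ and $t=1$, and let every node announce a bit. In Table~\ref{tab:ex}, node $4$ is cured and silent, while node $3$ is faulty and tells different things to two observers, $p$ and $q$.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
 & node 1 & node 2 & node 3 & node 4\\ \hline
status & correct & correct & faulty & cured\\ \hline
heard by $p$ & $0$ & $1$ & $0$ & silent\\ \hline
heard by $q$ & $0$ & $1$ & $1$ & silent\\ \hline
\end{tabular}
\medskip
\caption{One exchange is not enough}
\label{tab:ex}
\end{table}

For all $p$ knows, node $2$ is lying and all correct nodes hold $0$, so $p$ must stand by $0$. For all $q$ knows, node $1$ is lying and all correct nodes hold $1$, so $q$ must stand by $1$.

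Now repeat the exchange. If the adversary stays at node $3$, then node $4$ is back and three correct nodes speak. Two of them announce the same bit, which refutes one of the two stories. If the adversary leaves, then node $3$ is silent. Both stories placed the adversary elsewhere in the first round, so both must now place him at node $3$ to account for the silence. Both then trust nodes $1$, $2$ and $4$ in the second round. Some of these nodes are indeed correct, and what they announce again refutes one of the stories.

With larger $t$, the adversary can move part of his forces, and he can feign silence toward selected observers. Our protocol deals with all such strategies by one weighted count over a block of $O(\log t)$ rounds. On the complete network, it takes $O(n\log (t+1))$ rounds, with polynomial communication and computation. On other networks, it takes $O(n^2)$ rounds, but its messages are exponentially long.

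We also consider nodes that are not told that they are cured. Sasaki et al.\ (2013) showed that, in their model, agreement requires $n>6t$ and connectivity greater than $4t$, and they gave protocols for some families of networks. We prove that these two conditions suffice on every network. In the model of Bonnet et al.\ (2016) and Dowden (2017), we prove that broadcast is possible from every source if, and only if, $n>5t$ and the connectivity is greater than $4t$. Dowden proved the necessity of these conditions. His sufficient conditions include $n>6t$ together with either connectivity at least $10t$ or minimum degree greater than $n/2+2t-1$.

\para{Related literature.} Mobile faults go back to Reischuk (1985) and Ostrovsky and Yung (1991). The bound $n>3t$ has been reached before in models more favorable to the protocol. In Buhrman, Garay and Hoepman (1995), faults travel with messages, so a cured node hears from the others before it has to speak. In Gafni and Zikas (2023), the adversary corrupts messages rather than memory. Closest to us, Pan and Potop-Butucaru (2025) obtain $n>3t$ in Garay's model by giving every node a trusted counter, which prevents equivocation. We use no such device.

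The bound $n>4t$ is sometimes described as necessary in Garay's model, for instance by Pan and Potop-Butucaru (2025), and Bonomi et al.\ (2016) state it as a lower bound for approximate agreement. It is the right count for a single exchange in which $t$ nodes are silent, as Table~\ref{tab:ex} illustrates. Theorem~\ref{thm:main} and Corollary~\ref{cor:approx} show that it does not extend to all protocols.

A second strand concerns incomplete networks. Dolev (1982) proved that static faults can be tolerated if, and only if, $n>3t$ and the connectivity is greater than $2t$. Laclau, Renou and Venel (2020) study transmission when a different node may deviate in each round, while memories remain intact. Their Lemma~2 repeats a message throughout a block and adds up the adversary's per-round budget over that block. Dowden (2017) counts in a similar way along disjoint paths. We use this device in Theorem~\ref{thm:poll}. Our addition is to charge every silence to all competing accounts of the faults at once, which offsets the loss of the silent node.

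The remaining tools are standard. We use rotating kings (Berman, Garay and Perry, 1989), graded agreement (Feldman and Micali, 1997), and the recovery of lost memory from the other nodes (Garay, 1994). The requirement that three fault patterns never cover everything is familiar from general adversary structures (Fitzi and Maurer, 1998). Discarding extreme values is due to Dolev et al.\ (1986), and the count behind the constants $5$ and $6$ in Theorem~\ref{thm:unaware} is that of Kieckhafer and Azadmanesh (1994), which Bonomi et al.\ (2016) apply to mobile faults.

\section{Mobile faults}

\subsection{The problem}

The network is an undirected graph $G$ on the set $V=\{1,\dots,n\}$. Throughout, $t\ge1$ and $n\ge t+2$. We write $N[v]$ for the closed neighborhood of $v$, that is, $v$ and its neighbors, and $N[U]=\bigcup_{v\in U}N[v]$. The minimum degree is $\delta$ and the vertex connectivity is $\kappa$, with $\kappa=n-1$ for the complete network. Recall that $\kappa\le\delta$. If $U$ is non-empty and $N[U]\ne V$, then $N[U]\setminus U$ separates the network. Hence, for every non-empty $U$,
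\begin{equation}\label{eq:grow}
N[U]=V\quad\text{or}\quad |N[U]|\ge |U|+\kappa .
\end{equation}

\para{Protocols.} Time is divided into rounds $r=1,2,\dots$. In each round, every node $v$ sends a message to each member of $N[v]$, receives the messages sent to it, and updates its memory. (Messages to oneself are a notational convenience.) Links are reliable, and a node knows on which link a message arrives. Protocols are deterministic. Every node knows $G$, $t$, its own identity and the round number. These data and the code of the protocol cannot be corrupted.

\para{The adversary.} The adversary sees everything. He chooses sets $B_0,B_1,B_2,\ldots\subseteq V$, each with at most $t$ elements. In round $r$, a node is \emph{faulty} if it is in $B_r$, \emph{cured} if it is in $B_{r-1}\setminus B_r$, and \emph{correct} otherwise. The adversary chooses the messages of a faulty node, separately for each recipient, and its memory at the end of the round. He also chooses the initial memory of the nodes in $B_0$. A non-faulty node, whether cured or correct, receives messages and updates its memory as the protocol prescribes. The three models differ in their treatment of cured nodes.
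\begin{itemize}
\item In the \emph{aware model} (Garay, 1994), a node is told at the beginning of the round that it is cured, and it follows the protocol. It is not told how long it was faulty.
\item In the \emph{unaware model} (Bonnet et al., 2016; Dowden, 2017), a cured node is told nothing. It follows the protocol from its corrupted memory.
\item In the \emph{queued model} (Sasaki et al., 2013), a cured node is told nothing, and the adversary also chooses the messages it sends in that round.
\end{itemize}

\para{Agreement and broadcast.} Let $X$ be a finite set of at least two values.

\begin{definition}\label{def:agree}
Suppose that every node has an input in $X$. A protocol solves \emph{agreement} in $L$ rounds if, in every execution where some node is outside $B_0\cup\dots\cup B_L$, there is a value $d\in X$ such that:
\begin{enumerate}
\item[(i)] for every $r\ge L$, every node that is not faulty in round $r$ ends that round with decision $d$;
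\item[(ii)] if all the nodes that are correct in round $1$ have the same input, then $d$ is that input.
\end{enumerate}
In \emph{broadcast} from a source $s$, only $s$ has an input, and (ii) is replaced by: if $s$ is correct in round $1$, then $d$ is its input.
\end{definition}

\subsection{Discussion}

Condition (i) requires agreement to be maintained forever. A node that the adversary leaves must recover the decision within a round. After round $L$, the adversary may visit all the nodes.

The assumption that one unknown node escapes the adversary until the decision is standard. Without an assumption of this kind, deterministic agreement is impossible even for $t=1$ (Garay, 1994). Our protocols need less: each node is assigned one round, and it is enough that some node be correct in its own round.

Allowing $B_0\neq\emptyset$ makes our positive results stronger. The impossibility part of Theorem~\ref{thm:main} only uses executions with $B_0=\emptyset$, so that theorem holds under either convention.

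\section{Agreement on networks}

We state the results here and prove them in the Appendix. The model is the aware model, except in Section~\ref{sec:unaware}. In our protocols for the aware model, a cured node sends nothing. We write $\bot$ for silence.

\subsection{The main result}

For $n>3t$, let $R$ be the least positive integer such that
\begin{equation}\label{eq:R}
(n-3t)(2^R-1)>t .
\end{equation}
Thus $R=1$ when $n>4t$, and $2^R\le 2t+2$ in all cases.

\begin{theorem}\label{thm:main}
In the aware model, agreement is solvable on $G$ if, and only if,
\[
\kappa\ge 2t+1\quad\text{and}\quad\delta\ge 3t .
\]
It is then solvable in $(3n+1)(R+n-1)$ rounds.

In particular, agreement is solvable on the complete network if, and only if, $n>3t$. On that network, $(3n+1)R$ rounds suffice, with messages of $O(nR\log|X|)$ bits and local computation polynomial in $n$ and $\log|X|$.
\end{theorem}

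The connectivity condition is the static one. The degree condition comes from recovery. If the closed neighborhood of a cured node has at most $3t$ members, then $t$ of them may be cured as well, and the others may split evenly between truth and lies. For $t=1$, the degree condition follows from the connectivity condition, so one mobile fault is tolerated on exactly the same networks as one static fault.

For sufficiency, we solve two sub-problems. The first is to draw compatible conclusions from records of a vote that differ on the entries of faulty nodes. The second is to deliver such records across the network while the adversary erases memories. Once both are solved, rotating kings yield agreement.

\subsection{Polls}

Let $\Sigma$ be a set of symbols that does not contain $\bot$. A \emph{poll} occupies $R$ consecutive rounds, which we number $1,\dots,R$ for the moment. In each of these rounds, every correct node has a \emph{post} in $\Sigma$, which we call a \emph{correct post}. It may change from round to round. The post of a cured node is $\bot$, and a faulty node has no post. A \emph{copy} of the poll is an array
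\[
c:V\times\{1,\dots,R\}\to\Sigma\cup\{\bot\}
\]
such that $c(v,r)$ is the post of $v$ in round $r$ whenever $v$ has one. The other entries are arbitrary, and may differ between copies.

The holder of a copy wants to know whether all correct posts might lie in a given set $Q\subseteq\Sigma$. It looks for an account of the faults under which they do.

\begin{definition}\label{def:accept}
An \emph{explanation} of the copy $c$ for $Q$ is a sequence $A_1,\dots,A_R$ of subsets of $V$ such that, for every $r$ and every $v\notin A_r$,
\begin{enumerate}
\item[(a)] $c(v,r)\in Q\cup\{\bot\}$, and
\item[(b)] if $c(v,r)=\bot$ and $r\ge2$, then $v\in A_{r-1}$.
\end{enumerate}
Its \emph{weight} is $\sum_{r=1}^R2^{r-1}|A_r|$. The copy \emph{accepts} $Q$ if it has an explanation for $Q$ of weight at most $t(2^R-1)$.
\end{definition}

Bounding the weight, rather than each $|A_r|$, makes acceptance easy to decide. Conditions (a) and (b) concern each node separately, and the weight is a sum over nodes. The minimum weight is thus found by trying, for each node, its $2^R\le2t+2$ possible sets of rounds.

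\begin{theorem}\label{thm:poll}
Let $n>3t$ and let $R$ satisfy \eqref{eq:R}. Every poll has the following properties.
\begin{enumerate}
\item[(P1)] If all correct posts lie in $Q$, then every copy accepts $Q$.
\item[(P2)] If a copy accepts $Q$ and a copy, possibly the same, accepts $Q'$, then $Q\cap Q'\ne\emptyset$.
\end{enumerate}
\end{theorem}

The intuition for (P2) is as follows. Two explanations for disjoint sets, together with the true faults, must cover every node that speaks. Each silent node thus spares them one node to cover. However, if all three regard that node as cured, then all three have blamed it in the previous round, where one would have been enough. Each unit saved costs two units one round earlier. To keep up, the adversary must at least halve the number of such nodes in every round, and he starts with at most $t$ of them.

Polls also give approximate agreement, for which no node needs to escape the adversary.

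\begin{corollary}\label{cor:approx}
Consider the aware model on the complete network with $n>3t$ and real inputs. Let $I$ be the smallest interval containing the inputs of the nodes that are correct in round $1$. For every $j\ge1$, there is a protocol such that, in every execution, the values held by non-faulty nodes at the end of rounds $r\ge jR+1$ all lie in one subinterval of $I$ of length at most $2^{-j}|I|$.
\end{corollary}

\subsection{Transmission}

We now explain how nodes obtain copies. A sender cannot be relied on to repeat its post, nor a receiver to collect evidence over time, as either may lose its memory in the process.

\begin{definition}\label{def:trans}
\emph{Transmission with delay $D$} is possible if, for every $\ell\ge D$, there is a protocol of $\ell$ rounds, which can start in any round, with the following property. Every node that is not faulty in the last round outputs a vector indexed by $V$, and the entry of $u$ is the post of $u$ in the first round whenever $u$ has one.
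\end{definition}

\begin{theorem}\label{thm:trans}
In the aware model, if $\kappa\ge2t+1$, $\delta\ge3t$ and $\Sigma$ is finite, then transmission with delay $n$ is possible. On the complete network with $n>3t$, transmission with delay $1$ is possible for every $\Sigma$, with messages of at most $n$ symbols.
\end{theorem}

On a general network, every correct node forwards all that it heard in the previous round. Consider two executions that a receiver cannot tell apart, and trace backward in time the set of nodes that must have sent the same message in both. At each step, this set gains at least $2t+1$ neighbors. It loses the nodes that are faulty in either execution and those that are cured in both. A node cured in both was faulty in both one round earlier, so its loss is recouped at the next step. The set therefore grows, on average, until it is the whole network. The degree condition keeps it from dying out along the way.

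\subsection{Nodes that are unaware of their faults}\label{sec:unaware}

The same construction applies when cured nodes do not keep silent. A poll then consists of a single round.

\begin{theorem}\label{thm:unaware}
\begin{enumerate}
\item[(i)] In the queued model, agreement is solvable on $G$ if, and only if, $n>6t$ and $\kappa>4t$.
\item[(ii)] In the unaware model, broadcast is solvable on $G$ from every source if, and only if, $n>5t$ and $\kappa>4t$. These conditions are also sufficient for agreement.
\end{enumerate}
\end{theorem}

Our contribution here is sufficiency. Necessity is due to Sasaki et al.\ (2013) in (i) and to Dowden (2017, Theorems 7 and 8) in (ii).

\section{Concluding remarks}

In the aware model, the round number need not be incorruptible. Correct nodes can attach it to their messages. A cured node does not need it in order to keep silent. Since $\delta\ge3t$, it then hears the right number from at least $t+1$ nodes and wrong numbers from at most $t$.

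We leave three questions open. First, on incomplete networks our results establish feasibility only. We do not know whether polynomial communication can be achieved at the same thresholds. Second, at $n=3t+1$ we use a factor of order $\log t$ more rounds than at $n=4t+1$, and we do not know whether this is needed. Third, in the unaware model, the argument for the necessity of $\kappa>4t$ uses a designated source. We have not determined the exact condition for agreement in that model.

\appendix

\section*{Appendix}

Theorems~\ref{thm:poll} and~\ref{thm:trans} come first, since the other proofs build on them. The only external result we use is the \emph{static lower bound} (Pease, Shostak and Lamport, 1980; Dolev, 1982; in this form, Fischer, Lynch and Merritt, 1986). Let $n\ge3$ and $f\ge1$. Suppose that, whenever a fixed set of at most $f$ nodes behaves arbitrarily, a deterministic protocol makes all other nodes decide the same value, equal to their input if they all have the same one. Then $n>3f$ and $\kappa>2f$.

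\section{Proof of Theorem \ref{thm:poll}}

Number the rounds of the poll $1,\dots,R$, and let $B_0,\dots,B_R$ be the corresponding sets of faulty nodes.

Suppose that all correct posts lie in $Q$, and let $c$ be a copy. If $v\notin B_r$, then either $v$ is correct and $c(v,r)\in Q$, or $v$ is cured, in which case $c(v,r)=\bot$ and $v\in B_{r-1}$. Thus $B_1,\dots,B_R$ is an explanation of $c$ for $Q$. Its weight is at most $t(2^R-1)$, which proves (P1).

For (P2), suppose that copies $c$ and $c'$ accept disjoint sets $Q$ and $Q'$, with explanations $(A_r)$ and $(A'_r)$ of weight at most $t(2^R-1)$. For $1\le r\le R$, let
\[
E_r=V\setminus(A_r\cup A'_r\cup B_r),\qquad e_r=|E_r|,
\]
and let $E_{R+1}=\emptyset$ and $e_{R+1}=0$.

Take $v\in E_r$. As $v\notin B_r$, both $c(v,r)$ and $c'(v,r)$ equal the post of $v$. By (a), this post lies in $(Q\cup\{\bot\})\cap(Q'\cup\{\bot\})=\{\bot\}$. So $v$ is cured, and $v\in B_{r-1}$. If $r\ge2$, then (b) also gives $v\in A_{r-1}\cap A'_{r-1}$. Therefore
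\[
e_1\le t\qquad\text{and}\qquad E_{r+1}\subseteq A_r\cap A'_r\cap B_r\quad(1\le r\le R).
\]
The sum $|A_r|+|A'_r|+|B_r|$ counts every node outside $E_r$ at least once, and the nodes of $E_{r+1}$ three times. Hence
\[
|A_r|+|A'_r|+|B_r|\ge n-e_r+2e_{r+1}.
\]
Multiply by $2^{r-1}$ and sum over $r$. The terms in $e_r$ telescope, and we obtain
\[
3t(2^R-1)\ge n(2^R-1)+\sum_{r=1}^R\big(2^re_{r+1}-2^{r-1}e_r\big)=n(2^R-1)-e_1 .
\]
Thus $(n-3t)(2^R-1)\le e_1\le t$, which contradicts \eqref{eq:R}. \qed

\section{Proof of Theorem \ref{thm:trans}}\label{app:trans}

Number the rounds of the transmission $1,\dots,\ell$. We repeatedly use the following observation. A node that is correct in round $r+1$ was not faulty in round $r$, so it starts round $r+1$ with the memory it computed in round $r$.

\subsection{The complete network}

In round $1$, every correct node sends its post to all nodes. Every non-faulty node stores the vector of symbols received, with $\bot$ for a missing or malformed message. In each later round, every correct node sends its stored vector to all nodes. Every non-faulty node discards missing and malformed messages and stores, in each coordinate, a most frequent entry of the vectors it has received. Its output is the stored vector.

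Suppose that $u$ has a post in round $1$. All non-faulty nodes store it at the end of that round. If all non-faulty nodes store it at the end of round $r$, then at least $n-2t\ge t+1$ correct nodes report it in round $r+1$. Cured nodes report nothing, and at most $t$ faulty nodes report anything else. So all non-faulty nodes store it at the end of round $r+1$. This proves the second statement. Note that a single instance of this protocol serves all values of $\ell$.

\subsection{The protocol on a general network}

Let $\ell\ge n$.

\para{The messages.} The well-formed messages of node $v$ are defined by
\[
M(v,1)=\Sigma\cup\{\bot\},\qquad M(v,r+1)=\{\bot\}\cup\prod_{w\in N[v]}M(w,r).
\]
A vector is always distinct from $\bot$, even if all its entries are $\bot$. Missing and malformed messages are read as $\bot$. At the end of each round, a non-faulty node stores the vector of messages it has just received. A correct node $v$ sends to all of $N[v]$ its post in round $1$, and its stored vector in later rounds. A cured node sends $\bot$.

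\para{The decoding rule.} A \emph{run} consists of sets $B_0,\dots,B_\ell$ of size at most $t$, a post in $\Sigma$ for each node that is correct in round $1$, and a well-formed message from each faulty node to each of its recipients in each round. These data determine all other messages. There are finitely many runs, and every execution induces one. The \emph{view} of $p$ in a run is the vector it receives in round $\ell$.

To compute the entry of $u$, node $p$ searches for a run that gives it the view it has observed and in which $u$ has a post. It outputs the post of $u$ in the first such run, or $\bot$ if there is none.

\subsection{The key property of the protocol}

If $u$ has a post, then the true run is among those that $p$ is searching for. The following lemma shows that all of them yield the same output, and so completes the proof of Theorem~\ref{thm:trans}.

\begin{lemma}\label{lem:two}
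Let $\kappa\ge2t+1$, $\delta\ge3t$ and $\ell\ge n$. If two runs give $p$ the same view, then every node that has a post in both runs has the same post in both.
\end{lemma}

\begin{proof}
Let $(A_r)$ and $(B_r)$ be the sets of faulty nodes in the two runs. Put $S_\ell=N[p]$. Given $S_r$, let $U_r$ be the set of nodes of $S_r$ that are correct in round $r$ of both runs, and put $S_{r-1}=N[U_r]$ if $r\ge2$.

\emph{Step 1: every $v\in S_r\setminus(A_r\cup B_r)$ sends the same message in round $r$ of both runs.} We use downward induction on $r$. In each run, $v$ sends one and the same message to all of $N[v]$. So it suffices to find a node of $N[v]$ that receives the same vector in round $r$ of both runs. For $r=\ell$, take $p$. For $r<\ell$, take $w\in U_{r+1}\cap N[v]$. By induction, $w$ sends the same message in round $r+1$ of both runs. As $w$ is then correct in both, this message is the vector it received in round $r$.

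It remains to prove that $S_1=V$.

\emph{Step 2: the loss at each round.} For $1\le r\le\ell$, let $E_r$ be the set of nodes that are cured in round $r$ of both runs, and let $e_r=|E_r|\le t$. Put $E_{\ell+1}=\emptyset$ and $e_{\ell+1}=0$. A non-faulty node sends $\bot$ exactly when it is cured. By Step 1, a node of $S_r\setminus(A_r\cup B_r)$ is therefore either correct in both runs or cured in both. Thus
\[
U_r=S_r\setminus(A_r\cup B_r\cup E_r).
\]
In particular, $|S_r\setminus U_r|\le3t$. Every closed neighborhood has at least $3t+1$ nodes, and this has two consequences. First, by downward induction, each $S_r$ contains a closed neighborhood and each $U_r$ is non-empty. Second, if $r\ge2$ and $S_r=V$, then $U_r$ meets every closed neighborhood, and so $S_{r-1}=V$.

Moreover, $E_{r+1}\subseteq A_r\cap B_r$. Hence $|A_r\cup B_r|\le2t-e_{r+1}$, and
\begin{equation}\label{eq:loss}
|U_r|\ge|S_r|-2t+e_{r+1}-e_r .
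\end{equation}

\emph{Step 3: growth.} Suppose that $S_1\ne V$. By Step 2, no $S_r$ equals $V$. For $2\le r\le\ell$, \eqref{eq:grow} gives $|S_{r-1}|\ge|U_r|+2t+1$. With \eqref{eq:loss}, this yields
\[
|S_{r-1}|+e_r\ge|S_r|+e_{r+1}+1 .
\]
Chaining these inequalities, we get $|S_1|+e_2\ge|S_\ell|+\ell-1\ge 3t+n$. This is impossible, since $|S_1|\le n$ and $e_2\le t$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

\subsection{Necessity}

Suppose that agreement is solvable in $L$ rounds. The adversary may keep $B_r$ constant for $r\ge1$, so the static lower bound gives $n>3t$ and $\kappa\ge2t+1$.

Suppose that $|N[v]|\le3t$ for some $v$. Partition $N[v]$ into sets $W$, $Y_0$ and $Y_1$ of size at most $t$, with $v\in W$. Call two of the values $0$ and $1$. We construct two executions together, round by round. In execution $i\in\{0,1\}$, all inputs are $i$ and $B_0=\emptyset$. In odd rounds, the adversary controls $W$, sends nothing, and resets the memory of these nodes to a fixed state. In even rounds, he controls $Y_i$ and makes these nodes send what they send in execution $1-i$, where they are never faulty.

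In an even round, the nodes of $W$ are cured and have the same memory in both executions. They thus send the same messages, whatever the protocol prescribes. So do the nodes of $Y_0\cup Y_1$, by construction. Hence $v$ ends every even round with the same decision in both executions, and it is not faulty in that round. As $n>3t$, each execution has a node that is never faulty. Definition~\ref{def:agree} then requires the decision of $v$ to be $i$ in execution $i$ in every even round $r\ge L$, a contradiction. Therefore $\delta\ge3t$.

\subsection{The agreement protocol}

Assume now that $\kappa\ge2t+1$ and $\delta\ge3t$, so that $n>3t$. Let $D=1$ if the network is complete, and $D=n$ otherwise. Let $\Sigma=X\cup\{*\}$, where $*$ is a new symbol. Fix an order on $X$ to break ties, and a default value in $X$.

\para{Stages and readers.} Let $\Lambda=R+D-1$ and $L=(3n+1)\Lambda$. For $0\le j\le3n$, \emph{stage $j$} consists of rounds $j\Lambda+1,\dots,(j+1)\Lambda$. Its first $R$ rounds form \emph{poll $j$}.

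A \emph{reader} is a pair $(p,r)$ such that node $p$ is not faulty in round $r$. The same node at two different rounds counts as two readers. For every round $s$ of poll $j$ and every $r\le L$ with $(j+1)\Lambda\le r\le(j+3)\Lambda$, the nodes run a transmission of the posts of round $s$ that ends in round $r$. Its length is $r-s+1\ge D$, so Theorem~\ref{thm:trans} applies. All transmissions run in parallel. Every reader $(p,r)$ with $r$ in this range thus obtains a copy of poll $j$.

For $j\ge1$, a node $p$ that is correct in round $r+1$ of poll $j$ posts a symbol computed by the reader $(p,r)$. Here $j\Lambda\le r<(j+1)\Lambda$, so this reader has a copy of poll $j-1$ and, if $j\ge2$, a copy of poll $j-2$.

\para{The posts.} In the first round of poll $0$, nodes post their inputs. In its other rounds, they post $*$. A reader's \emph{$0$-th estimate} is a most frequent element of $X$ in the first round of its copy of poll $0$.

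The remaining stages form $n$ phases. Node $k$ is the \emph{king} of phase $k\in\{1,\dots,n\}$, which proceeds as follows.
\begin{itemize}
\item In poll $3k-2$, post the $(k-1)$-th estimate.
\item In poll $3k-1$, post $x\in X$ if the copy of poll $3k-2$ accepts $\{x\}$. If there is no such $x$, post $*$.
\item In poll $3k$, post the least $x\in X$ such that the copy of poll $3k-1$ does not accept $\Sigma\setminus\{x\}$. If there is no such $x$, post the default value.
\end{itemize}
A reader's \emph{$k$-th estimate} is $x\in X$ if its copy of poll $3k-1$ accepts $\{x\}$. If there is no such $x$, it is the entry of the king in the first round of its copy of poll $3k$, or the default value if that entry is not in $X$. By (P2), a copy accepts at most one singleton, so these rules are unambiguous.

\para{The decision.} Before round $L$, non-faulty nodes set their decision to ``undecided.'' At the end of round $L$, every non-faulty node decides its $n$-th estimate. In each later round, correct nodes send their decision to their closed neighborhood, and every non-faulty node adopts a most frequent element of $X$ among the messages received.

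\subsection{Two properties of a phase}

\begin{lemma}\label{lem:persist}
If all $(k-1)$-th estimates equal $x$, then all $k$-th estimates equal $x$.
\end{lemma}

\begin{proof}
All correct posts of poll $3k-2$ are $x$. By (P1), every copy of that poll accepts $\{x\}$, so all correct posts of poll $3k-1$ are $x$. By (P1) again, every copy of poll $3k-1$ accepts $\{x\}$.
\end{proof}

\begin{lemma}\label{lem:king}
If node $k$ is correct in the first round of poll $3k$, then all $k$-th estimates are equal.
\end{lemma}

\begin{proof}
Let $z\in X$ be the king's post in that round, and let $c$ be the copy of poll $3k-1$ from which it was computed. A reader that falls back on the king's entry obtains $z$. Consider instead a reader whose copy of poll $3k-1$ accepts $\{x\}$, with $x\in X$. We show that $x=z$.

By (P2), $c$ does not accept $\Sigma\setminus\{x\}$. By (P1), some correct post of poll $3k-1$ therefore equals $x$, so some copy of poll $3k-2$ accepts $\{x\}$. Let $x'\in X\setminus\{x\}$. By (P2), no copy of poll $3k-2$ accepts $\{x'\}$, so no correct post of poll $3k-1$ equals $x'$. By (P1), $c$ accepts $\Sigma\setminus\{x'\}$. Thus $x$ is the only element of $X$ whose complement $c$ does not accept, and $z=x$.
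\end{proof}

We can now finish the proof. Some node $k$ is outside $B_0\cup\dots\cup B_L$. By Lemma~\ref{lem:king}, all $k$-th estimates equal some $d$, and by Lemma~\ref{lem:persist} so do all $n$-th estimates. Hence all non-faulty nodes decide $d$ in round $L$. If they all hold $d$ at the end of round $r\ge L$, then in round $r+1$ every node receives $d$ from at least $\delta+1-2t\ge t+1$ correct nodes, and other values from at most $t$ nodes. This proves (i) of Definition~\ref{def:agree}.

Suppose that all nodes correct in round $1$ have input $x$. The first round of any copy of poll $0$ contains $x$ at least $n-2t\ge t+1$ times, and other elements of $X$ at most $t$ times. So all $0$-th estimates equal $x$, and Lemma~\ref{lem:persist} gives $d=x$. This proves (ii).

It remains to check the complexity on the complete network, where $\Lambda=R$. One transmission per posting round suffices, and it lasts at most $3R$ rounds. A message thus contains $O(nR)$ symbols. Whether a copy accepts $Q$ depends only on which of its entries lie in $Q$. By (P1) and (P2), every copy accepts $\Sigma$ and none accepts $\emptyset$. So if $x$ does not occur in a copy, that copy accepts $\Sigma\setminus\{x\}$ and does not accept $\{x\}$. A reader therefore needs to test at most $nR$ values per copy, and each test takes polynomial time, as noted after Definition~\ref{def:accept}. \qed

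\section{Proof of Corollary \ref{cor:approx}}

Let $\Sigma=\mathbb R$. Consider a poll whose correct posts lie in $[m,M]$. For a copy $c$, let $a(c)$ be the largest $\theta$ such that $c$ accepts $[\theta,\infty)$, and let $b(c)$ be the smallest $\theta$ such that $c$ accepts $(-\infty,\theta]$. Both exist and are entries of $c$, because $c$ accepts $\mathbb R$, does not accept $\emptyset$, and acceptance of $Q$ depends only on the entries lying in $Q$.

By (P1), $a(c)\ge m$ and $b(c)\le M$. By (P2), $a(c)\le b(c')$ for all copies $c$ and $c'$. The midpoint $h(c)=(a(c)+b(c))/2$ therefore lies in $[m,M]$, and
\[
h(c)-h(c')=\frac{a(c)-b(c')}{2}+\frac{b(c)-a(c')}{2}\le\frac{M-m}{2}.
\]

The protocol is as follows. Nodes post their inputs in round $1$ and then run $j$ consecutive polls. All posts are transmitted with delay $1$. In the first poll, a node posts the $(t+1)$-th smallest real entry of its current vector of round-$1$ posts. At least $t+1$ of these entries come from correct nodes and at most $t$ do not, so this number lies in $I$. In each later poll, a node posts $h(c)$, where $c$ is its current copy of the previous poll. At the end of round $jR+1$, its value is $h(c)$ for its copy of the last poll. By the above, these values lie in a subinterval of $I$ of length at most $2^{-j}|I|$.

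From then on, correct nodes send their values in each round, and every non-faulty node adopts the $(t+1)$-th smallest number received. By the same count, this number lies between two values of correct nodes. \qed

\section{Proof of Theorem \ref{thm:unaware}}

\subsection{Sufficiency}

Let $\kappa>4t$, so that $\delta+1\ge4t+2$. We use the protocols of Appendices~\ref{app:trans} and~\ref{app:main} for a general network, with $D=n$ and $R=1$, and with the following changes.

\para{Posts.} In the unaware model, a cured node sends the same symbol to its whole closed neighborhood, namely the one in its memory, read as $*$ if malformed. We regard this symbol as its post, though not as a correct post. In the queued model, only correct nodes have posts. At most $g$ nodes have no post, where $g=t$ in the unaware model and $g=2t$ in the queued model. In both cases, the hypothesis on $n$ reads $n>4t+g$.

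\para{Transmission.} In a run, a node with a post sends it to its whole closed neighborhood in round $1$. All other messages of faulty or cured nodes are arbitrary well-formed messages. The decoding rule is unchanged.

Take two runs that give $p$ the same view, and define $S_r$ and $U_r$ as in Lemma~\ref{lem:two}. The induction of Step~1, applied to the nodes of $U_r$ only, shows that they send the same message in round $r$ of both runs. We have $|U_r|\ge|S_r|-4t$, so by downward induction every $U_r$ is non-empty. By \eqref{eq:grow}, either $S_{r-1}=V$ or $|S_{r-1}|\ge|S_r|+1$. As $\ell\ge n$, it follows that $S_1=V$. Every node $u$ thus has a member of $U_2$ in its closed neighborhood, and that node receives the same vector in round $1$ of both runs. If $u$ has a post in both runs, the two posts are equal. So transmission with delay $n$ is possible. The output depends only on the messages received in the last round, so it is also right at a cured receiver.

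\para{Polls.} A copy now accepts $Q$ if at most $2t$ of its $n$ entries lie outside $Q$. Property (P1) holds because at most $2t$ nodes are not correct. For (P2), two copies coincide on at least $n-g>4t$ entries. If they accept $Q$ and $Q'$, then one of these entries lies in both sets.

\para{Agreement and broadcast.} Lemmas~\ref{lem:persist} and~\ref{lem:king} use only (P1), (P2), and the facts that correct posts are computed by readers and appear in every copy. They therefore still hold. The decision is maintained because every node hears at least $\delta+1-2t>2t$ correct nodes and at most $2t$ others. Condition (ii) of Definition~\ref{def:agree} holds because $n-2t>2t$.

For broadcast, nodes other than the source post $*$ in poll $0$. The $0$-th estimate is the entry of the source in the first round of that poll, or the default value if that entry is not in $X$. If the source is correct in round $1$, all $0$-th estimates equal its input, and Lemma~\ref{lem:persist} applies.

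\subsection{Necessity}

For completeness, we recall the known arguments. Let $P$ be a set of at most $2t$ nodes. By alternating between two halves of $P$, starting with $B_0$, the adversary keeps every node of $P$ faulty or cured in every round.

In the queued model, he then chooses all the messages of $P$. The static lower bound with $f=2t$ gives $n>6t$ and $\kappa>4t$.

In the unaware model, he can make $P$ \emph{replay} another execution in which the nodes of $P$ are never faulty. A faulty node sends what it sends there and is left with the memory it has there. In the next round, being cured, it again sends what it sends there. The executions below are constructed together, round by round.

Suppose that $n\le5t$. Partition $V$ into a set $W$ of at most $t$ nodes that contains the source, and non-empty sets $P_0$ and $P_1$ of at most $2t$ nodes each. In execution $i\in\{0,1\}$, the source has input $i$ and $P_{1-i}$ replays a third execution. In the third execution, $W$ is always faulty and sends to $P_i$ what it sends in execution $i$. By induction, the nodes of $P_i$ have the same memory in execution $i$ and in the third execution. So they decide $i$ in the latter, which violates agreement.

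Suppose finally that $n>5t$ and $\kappa\le4t$. The network is not complete, so there are disjoint sets $P_0$ and $P_1$ of at most $2t$ nodes each whose union separates two nodes $s$ and $p$. Take $s$ as the source. In execution $i\in\{0,1\}$, its input is $i$ and $P_i$ replays execution $1-i$. The nodes of $P_0\cup P_1$ send the same messages in both executions, so $p$ decides the same value in both. Since $s$ and $p$ are never faulty, $p$ must decide $i$ in execution $i$, a contradiction. \qed

\end{document}
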